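\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\irrpi}[1]{\Irr_{\pi'}(#1)}
\newcommand{\Alt}{{\sf A}}
\newcommand{\Sym}{{\sf S}}
\newcommand{\bG}{{\mathbf G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\keywords{Character degrees, zeros of characters, simple groups}
\subjclass[2010]{20C15, 20C30, 20C33}
\title[Characters of $\pi'$-degree via orthogonality]{Characters of $\pi'$-degree via orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannelli, Schaeffer Fry and Vallejo proved that, given two primes, every non-trivial finite group has a non-principal irreducible character whose degree is divisible by neither. We give a short proof. It still uses the Classification of Finite Simple Groups, but for the infinite families a single orthogonality relation reduces the theorem to classical facts about one prime.
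\end{abstract}

\maketitle

\section*{Introduction}

For a finite group $G$ and a set of primes $\pi$, we denote by $\irrpi G$ the set of those $\chi\in\Irr(G)$ such that $\chi(1)$ has no prime factor in $\pi$. When $\pi$ is a single prime and $G\neq1$, the formula $|G|=\sum\chi(1)^2$ quickly shows that this set contains a non-principal character. The purpose of this note is to give a simple proof of the corresponding result for two primes, which is the main theorem of Giannelli, Schaeffer Fry and Vallejo in \cite{GSV}.

\begin{thmA}
Suppose that $\pi$ consists of at most two primes. Then the trivial group is the only finite group $G$ with $\irrpi G=\{1_G\}$.
\end{thmA}

Three primes are too many, as $\Alt_5$ and $\pi=\{2,3,5\}$ show. Since characters can be inflated from quotients, the content of Theorem A lies in the following special case, which is essentially \cite[Theorem B]{GSV}.

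\begin{thmB}
Every non-abelian finite simple group $S$ satisfies $|\irrpi S|>1$ for every set $\pi$ of two primes.
\end{thmB}

The proof in \cite{GSV} constructs a character for each $S$ and each $\pi=\{p,q\}$. For $\Alt_n$, it fits a partition to both the $p$-adic and the $q$-adic expansion of $n$ and tests it with core towers. Several configurations of $n$, $p$ and $q$ need partitions of their own. For groups of Lie type in characteristic $p$, it uses the Jordan decomposition of characters of the simply connected group. Descending to the simple group then requires a study of the Sylow subgroups of linear and unitary groups. The sporadic groups and five further groups are checked by computer. Later refinements involving fields of values or principal blocks \cite{GHSV,NRS,Bar,GMV} also proceed by constructing characters adapted to both primes.

\smallskip

We avoid these constructions by treating the two primes differently. For fixed $p$ and $G\ne1$, Theorem A says that the degrees of the non-principal irreducible characters of $p'$-degree have no common prime factor $q$. One linear relation among these degrees can therefore settle every $q$ at once.

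If $\chi$ is a character of $G$ and $X\subseteq G$, we write $\chi(X)=\sum_{x\in X}\chi(x)$. Extending a term used for conjugacy classes in \cite{Mor}, we say that $X$ is \emph{$p$-vanishing in $G$} if $\chi(X)=0$ for all $\chi\in\Irr(G)$ of degree divisible by $p$.

\begin{thmC}
Let $N$ be a normal subgroup of a finite group $G$, let $p$ and $q$ be primes, and put $\pi=\{p,q\}$. Suppose that $X\subseteq N\smallsetminus\{1\}$ is $p$-vanishing in $G$ and that $q$ does not divide $|X|$. Then $|\irrpi N|>1$.
\end{thmC}

This is the integrality argument from Burnside's proof of the $p^aq^b$-theorem (see \cite[Theorem 3.9]{Isa}), applied to $G$-orbits of characters of $N$. The $p$-vanishing sets that we need also come from known results. For symmetric groups, a suitable element was found by Malle, Navarro and Olsson \cite{MNO}. For groups of Lie type we use regular unipotent elements, following Green, Lehrer and Lusztig \cite{GLL} and Deligne and Lusztig \cite{DL}. None of these results involves a second prime. What seems to be new is the observation that they yield Theorem B.

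It is important that the hypothesis of Theorem C is tested in $G$ while the conclusion holds in $N$. We may work in a symmetric group or in a group of adjoint type, and we never need to know how a character splits on restriction to the simple group.

\smallskip

Like the original proof, ours depends on the Classification of Finite Simple Groups and on the known character degrees of the sporadic groups. The few degrees required are listed below, and no computer calculation is needed.

\smallskip

Section 1 contains the proof of Theorem C and the deduction of Theorem A from Theorem B. Alternating groups are treated in Section 2, and the remaining simple groups in Section 3. From now on all groups are finite, except for algebraic groups. Unless stated otherwise, $p$ and $q$ are distinct primes and $\pi=\{p,q\}$.

\section{On Theorems A and C}

We first deduce Theorem A from Theorem B, which is proved at the end of Section 3.

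\begin{proof}[Proof of Theorem A]
Enlarging $\pi$ can only shrink $\irrpi G$, so we may suppose that $|\pi|=2$. If $G\neq1$, then $G$ has a simple quotient $S$. There is a non-principal character in $\irrpi S$: a linear one if $S$ is abelian, and one given by Theorem B otherwise. Its inflation to $G$ is a non-principal member of $\irrpi G$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\theta_0=1_N,\theta_1,\ldots,\theta_k$ represent the $G$-orbits on $\Irr(N)$, and let $\sigma_i$ be the sum of the characters in the orbit of $\theta_i$. The regular character of $N$ equals $\sum_{i=0}^k\theta_i(1)\sigma_i$, and it vanishes at every element of $X$. Hence
\begin{equation}\label{eq:main}
|X|+\sum_{i=1}^k\theta_i(1)\,\sigma_i(X)=0.
\end{equation}
Each $\sigma_i(X)$ is an algebraic integer, while $|X|/q$ is not. So there is some $i\geq1$ with $q\nmid\theta_i(1)$ and $\sigma_i(X)\neq0$.

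Let $\chi\in\Irr(G)$ lie over $\theta_i$. By Clifford's theorem, $\chi_N=e\sigma_i$ for a positive integer $e$. Thus $\chi(X)\neq0$, and so $p\nmid\chi(1)$. As $\theta_i(1)$ divides $\chi(1)$, we obtain $1_N\neq\theta_i\in\irrpi N$.
\end{proof}

\begin{cor}\label{cor:square}
If $G\neq1$ and $p^2$ does not divide $|G|$, then $|\irrpi G|>1$.
\end{cor}

\begin{proof}
We apply Theorem C with $N=G$ and $X=\{x\}$. If $p\nmid|G|$, then no irreducible character has degree divisible by $p$, and any $x\neq1$ will do. Otherwise let $x$ have order $p$. If $\chi\in\Irr(G)$ and $p\mid\chi(1)$, then $p\nmid|G|/\chi(1)$. By the Brauer--Nesbitt theorem \cite[Theorem 8.17]{Isa}, such a character vanishes on all elements of order divisible by $p$, and in particular on $x$.
\end{proof}

\section{Alternating groups}

In this section the set $X$ consists of a single permutation.

\subsection{Background}
Let $\chi^\lambda$ be the irreducible character of $\Sym_n$ labelled by the partition $\lambda$ of $n$. We use two classical facts.
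\begin{itemize}
\item The hook formula \cite[2.3.21]{JK}: $\chi^\lambda(1)=n!/H_\lambda$, where $H_\lambda$ is the product of the hook lengths of $\lambda$.
\item A consequence of the Murnaghan--Nakayama rule \cite[2.4.7]{JK}: if $\chi^\lambda(x)\neq0$ and $c_1,\ldots,c_t$ are the lengths of any $t$ of the disjoint cycles of $x$, then rim hooks of lengths $c_1,\ldots,c_t$ can be removed from $\lambda$ in succession.
\end{itemize}
For a positive integer $e$, let $w_e(\lambda)$ be the number of hooks of $\lambda$ whose length is divisible by $e$. The next lemma is standard.

\begin{lem}\label{lem:weight}
Removing a rim hook of length $me$ from a partition lowers $w_e$ by $m$.
\end{lem}

\begin{proof}
Encode $\lambda=(\lambda_1,\ldots,\lambda_\ell)$, with zero parts allowed, by the set $B=\{\lambda_i+\ell-i\mid 1\le i\le\ell\}$, as in \cite[Section 2.7]{JK}. The hooks of $\lambda$ correspond to the pairs of integers $b>c\geq0$ with $b\in B$ and $c\notin B$. Such a hook has length $b-c$, and removing the associated rim hook replaces $b$ by $c$. Therefore $w_e(\lambda)=\sum_{b\in B}\lfloor b/e\rfloor-d$, where $d$ counts the pairs $b>b'$ in $B$ with $b\equiv b'\pmod e$. Replacing $b$ by $b-me$ lowers the sum by $m$ and leaves $d$ unchanged.
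\end{proof}

\subsection{Main results}
The following is due to Malle, Navarro and Olsson \cite{MNO}; see also \cite{Mor}. We include the short proof, writing $\nu_p$ for the $p$-adic valuation.

\begin{prop}\label{prop:MNO}
Write $n=\sum_j a_jp^j$ with $0\leq a_j<p$, and let $x\in\Sym_n$ have $a_j$ cycles of length $p^j$ for each $j\geq0$. Then $\{x\}$ is $p$-vanishing in $\Sym_n$.
\end{prop}

\begin{proof}
Suppose that $\chi^\lambda(x)\neq0$, and let $i\geq1$. The cycles of $x$ of length divisible by $p^i$ have total length $p^i\lfloor n/p^i\rfloor$. Rim hooks of these lengths can be removed from $\lambda$ in succession, so $w_{p^i}(\lambda)\geq\lfloor n/p^i\rfloor$ by Lemma \ref{lem:weight}. It follows that
\[
\nu_p(H_\lambda)=\sum_{i\geq1}w_{p^i}(\lambda)\geq\sum_{i\geq1}\lfloor n/p^i\rfloor=\nu_p(n!).
\]
By the hook formula, $p\nmid\chi^\lambda(1)$.
\end{proof}

\begin{thm}\label{thm:alt}
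If $n\geq5$, then $|\irrpi{\Alt_n}|>1$.
\end{thm}

\begin{proof}
As $p\neq q$, we may name the primes so that $p$ is odd. By Corollary \ref{cor:square} we may suppose that $p\leq n$. The element $x$ of Proposition \ref{prop:MNO} is then non-trivial and of odd order, so $x\in\Alt_n\smallsetminus\{1\}$. Now apply Theorem C with $G=\Sym_n$, $N=\Alt_n$ and $X=\{x\}$.
\end{proof}

\begin{rem}
Take $n=8$, $p=7$ and $q=2$. This is one of the configurations that need separate treatment in \cite{GSV}, because both members of $\irrpi{\Sym_8}$ are linear. Here $x$ is a $7$-cycle and \eqref{eq:main} reads $1-20-45+64=0$. The odd term $45$ comes from the two constituents of the restriction to $\Alt_8$ of the character of $\Sym_8$ of degree $90$.
\end{rem}

\section{Groups of Lie type and sporadic groups}

We take the sporadic groups first. Corollary \ref{cor:square} leaves very little to check.

\begin{lem}\label{lem:spor}
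If $S$ is a sporadic simple group or the Tits group ${}^2F_4(2)'$, then $|\irrpi S|>1$.
\end{lem}

\begin{proof}
Let $\rho(S)$ be the set of primes whose square divides $|S|$. By Corollary \ref{cor:square}, applied to each of the two primes, we may suppose that $\pi\subseteq\rho(S)$. For the group orders and character degrees we refer to \cite{Atlas}.

Nineteen of the groups have a non-linear irreducible character whose degree is divisible by no member of $\rho(S)$:
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{lll}
S&\rho(S)&\text{degree}\\ \hline
J_1&2&77=7\cdot11\\
M_{11},\ M_{12}&2,3&11\\
M_{22}&2,3&55=5\cdot11\\
M_{23}&2,3&253=11\cdot23\\
M_{24}&2,3&23\\
J_3&2,3&85=5\cdot17\\
O'N&2,3,7&32395=5\cdot11\cdot19\cdot31\\
J_4&2,3,11&1333=31\cdot43\\
Co_2,\ Co_3&2,3,5&23\\
HS&2,3,5&77=7\cdot11\\
HN&2,3,5&133=7\cdot19\\
Suz&2,3,5&143=11\cdot13\\
Fi_{22}&2,3,5&1001=7\cdot11\cdot13\\
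Fi_{23}&2,3,5&5083=13\cdot17\cdot23\\
Co_1&2,3,5,7&299=13\cdot23\\
Fi_{24}'&2,3,5,7&8671=13\cdot23\cdot29\\
M&2,3,5,7,11,13&196883=47\cdot59\cdot71
\end{array}$
\end{center}
Each of the other eight has three irreducible character degrees greater than $1$ such that no member of $\rho(S)$ divides two of them:
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{lllll}
S&\rho(S)&\multicolumn{3}{l}{\text{degrees}}\\ \hline
{}^2F_4(2)'&2,3,5&2\cdot13&3^3&5^2\cdot13\\
J_2&2,3,5&2\cdot7&3\cdot7&5^2\cdot7\\
McL&2,3,5&2\cdot11&3\cdot7\cdot11&5^3\cdot7\cdot11\\
Ru&2,3,5&2\cdot7\cdot29&3^3\cdot29&5^2\cdot7\cdot13\cdot29\\
Ly&2,3,5&2\cdot11\cdot31\cdot67&3^6\cdot31\cdot37\cdot67&5\cdot11\cdot31\cdot37\cdot67\\
He&2,3,5,7&2^8\cdot17&3\cdot17&5^2\cdot7^2\cdot17\\
Th&2,3,5,7&2^3\cdot31&7\cdot19\cdot31&5^3\cdot13\cdot19\\
B&2,3,5,7&2\cdot17\cdot23\cdot31\cdot47&3\cdot31\cdot47&5^4\cdot17\cdot23\cdot31\cdot47
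\end{array}$
\end{center}
At least one of the three is therefore prime to both $p$ and $q$.
\end{proof}

Let $\bG$ be a simple algebraic group of adjoint type in characteristic $r>0$, let $F$ be a Steinberg endomorphism of $\bG$, and put $G=\bG^F$. We write ${\bf O}^{r'}(G)$ for the normal subgroup generated by the $r$-elements of $G$. Every simple group of Lie type other than the Tits group is isomorphic to ${\bf O}^{r'}(G)$ for some such $G$; see \cite[Section 2.2]{GLS}. Here we regard $B_2(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as ${\rm PSL}_2(9)$, ${\rm PSU}_3(3)$ and ${\rm PSL}_2(8)$.

The centre of $\bG$ is trivial, and in particular connected, so the following textbook facts apply. They hold in every characteristic and include the Suzuki and Ree groups.

\begin{thm}\label{thm:regular}
Let $G=\bG^F$ be as above, and let $R$ be the set of regular unipotent elements of $G$, which is a union of conjugacy classes of non-trivial $r$-elements.
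\begin{enumerate}
\item[(a)] The centralizer ${\bf C}_G(u)$ is an $r$-group for every $u\in R$, and $|G|/|R|$ is a power of $r$.
\item[(b)] If $\chi\in\Irr(G)$ and $\chi(R)\neq0$, then $r\nmid\chi(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite[Section 5.1]{Car}. The characters with $\chi(R)\neq0$ are the semisimple characters of $G$, and the degree of such a character is the $r'$-part of the index of a centralizer in the dual group. See \cite[Section 8.3 and Theorem 8.4.8]{Car}, or \cite[10.7, 10.8 and Section 11]{DL}. This gives (b).
\end{proof}

\begin{thm}\label{thm:Lie}
If $S$ is a simple group of Lie type other than the Tits group, then $|\irrpi S|>1$.
\end{thm}

\begin{proof}
Write $S={\bf O}^{r'}(G)$ as above. If $r\notin\pi$ then, as in \cite{GSV}, we take the Steinberg character of $S$, which has degree $|S|_r>1$. So we may suppose that $r=p$.

Let $m$ be the $p'$-part of $|G|$. By Theorem \ref{thm:regular}(a), $m$ divides the size of every conjugacy class $K$ of $G$ contained in $R$. Form $X$ by choosing $|K|/m$ elements from each such class. Then $X\subseteq S\smallsetminus\{1\}$. Moreover $|X|=|R|/m$ is a power of $p$, again by (a), and hence is prime to $q$. Finally, $\chi(X)=\chi(R)/m$ for all $\chi\in\Irr(G)$, so $X$ is $p$-vanishing in $G$ by Theorem \ref{thm:regular}(b). The result follows from Theorem C with $N=S$.
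\end{proof}

\begin{proof}[Proof of Theorem B]
By the Classification of Finite Simple Groups, $S$ is covered by Theorem \ref{thm:alt}, Lemma \ref{lem:spor} or Theorem \ref{thm:Lie}.
\end{proof}

\end{document}
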